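\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{L\'evy flights and resonant traps in a geophysical jet current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider zonal transport of passive particles in a kinematic model of a meandering jet with a periodically modulated amplitude. Simulations suggest that the density of flight lengths decays as a power law with an exponent $\nu$, and conservation of area requires $\nu\ge2$. We prove that flights with infinite variance do occur in this flow. For every sufficiently slow harmonic modulation there is a sequence of modulation strengths, tending to zero, at which the fraction of flights crossing $N$ or more frames is at least $cN^{-2}$. For every odd $k\ge5$, modulations arbitrarily $C^1$-close to a harmonic one raise this bound to $cN^{-k/(k-2)}$. The restriction $\nu\ge2$ is therefore optimal. The long flights are produced by an unstable resonant ballistic orbit, whose separatrix is shown to reach the region where particles turn back.
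\end{abstract}
\begin{keyword}
Chaotic advection\sep meandering jet\sep L\'evy flights\sep separatrix map
\end{keyword}
\end{frontmatter}

\section{Introduction}

A parcel of water on the flank of a meandering current, such as the Gulf Stream, may travel past many meanders before a circulation cell captures it and its direction changes. The lengths of these flights determine how far heat and tracers spread along the stream. Broad distributions of flight lengths have been observed in rotating-tank experiments \cite{SWS}. A standard model for studying them is the kinematic jet of Bower and Samelson \cite{B,S}.

For this model Budyansky and Prants \cite{BP} found numerically that transport in the stochastic layer is anomalous. They fitted the density of westward flight lengths by $P(x_f)\sim|x_f|^{-\nu}$ with $\nu=1.94\pm0.09$. Longer runs with the same parameters gave $\nu=3.12\pm0.1$ in Ref.~\cite{PBUZ} and an exponential tail in Ref.~\cite{UBP}. Simulation thus leaves open whether the flights can have infinite variance, and even whether the tail is algebraic.

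Algebraic tails in Hamiltonian systems are usually attributed to stickiness of islands and cantori, on the basis of Markov models and scaling arguments \cite{MO,CS,RZ}. Kac's lemma bounds such tails from above \cite{Meiss,PBUZ}. Power laws have been derived for torus maps built to be hyperbolic away from a neutral fixed point \cite{ACC,EL,BT}. For flows with a mixed phase space, such as the driven pendulum, rotational horseshoes have been established \cite{PP}, but they do not estimate the area occupied by long flights. We know of no published proof of flights with infinite variance in a flow of this kind.

In this paper we give such a proof for the meandering jet with harmonic modulation. We also show that the Kac bound is optimal when the waveform is allowed to vary. Our tools are the separatrix map \cite{C79,PT,TZ} and the classical instability of resonant fixed points \cite{AKN,GGOV}. Instability alone is not enough, because an unstable point may be enclosed in an island whose particles never turn back. The main task is to show that this does not happen. As usual, the particles obey the Hamiltonian equations
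\begin{equation}
\dot x=-\frac{\partial\Psi}{\partial y},\qquad \dot y=\frac{\partial\Psi}{\partial x}.
\label{adv}
\end{equation}

\section{Model flow}

In the frame moving with the meander, the streamfunction of Refs.~\cite{S,BP} is
\begin{equation}
\psi(x,y;A)=-\tanh\theta+Cy,\qquad
\theta=\frac{y-A\cos x}{LS},\qquad S=\sqrt{1+A^2\sin^2x}.
\end{equation}
We put $\Psi=\psi(x,y;A_0+\varepsilon g(\omega t))$, where the waveform $g$ is a $2\pi$-periodic trigonometric polynomial. Harmonic modulation means $g=\cos$. We take $x$ modulo $2\pi$ and call one spatial period a frame. The positive parameters $A_0,L,C$ are fixed and satisfy
\begin{equation}
LC<1,\qquad A_0L\theta_0<1,\qquad \theta_0=\arcosh\,(LC)^{-1/2}.
\label{par}
\end{equation}
This is the whole regime with two centers and two saddles. It contains the values $A_0=0.785$, $L=0.628$, $C=0.1168$ used in Ref.~\cite{BP}.

Let first $\varepsilon=0$. At fixed $x$, the function $\psi=-\tanh\theta+CLS\theta+CA_0\cos x$ is strictly convex in $\theta\ge0$. Its minimum $\psi_{\min}(x)$ on this half-line is attained at some $\theta_c(x)\in[0,\theta_0]$, and
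\[
\psi_{\min}'(x)=-CA_0\sin x\,\bigl(1-A_0L\theta_c\cos x/S\bigr).
\]
By (\ref{par}), $\psi_{\min}$ has a nondegenerate global maximum $\psi_s$ at $x=0$. Hence $(0,A_0+L\theta_0)$ is a saddle. Its eigendirections are not vertical, and its exponent $\lambda>0$ is given by
\[
\lambda^2=2A_0C^2L^{-1}(1-A_0L\theta_0)\tanh\theta_0 .
\]
For $0<x<2\pi$ the equation $\psi=\psi_s$ has one root with $\theta>\theta_c$, and $\partial_y\psi>0$ there. These roots form the northern separatrix $\gamma(t)$, along which $\dot x<0$. We let $\gamma$ cross $x=\pi$ at $t=0$.

The response of the separatrix to modulation is described by
\[
w(t)=\partial_A\psi(\gamma(t))-C,\qquad \hat w(\omega)=\int_{-\infty}^{\infty}w(t)\cos\omega t\,dt .
\]
At the saddle $\partial_A\psi=C$, so $w$ and all its derivatives decay exponentially. The function $w$ is even. It is not zero, since $\partial_A\psi=-L^{-1}\sech^2\theta<0$ at $x=\pi$. Thus $\hat w$ is real analytic and not identically zero, and \emph{its zeros are isolated}.

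The streamlines north of $\gamma$ close around the cylinder. Their period is analytic and diverges at $\gamma$, so it is not constant. By Moser's twist theorem \cite{AKN}, one of them survives as an invariant curve of the period map for small $\varepsilon$, and $\dot x<0$ everywhere north of it. The symmetry $(x,y)\mapsto(x+\pi,-y)$ gives a southern curve. All turning points of trajectories therefore lie in a bounded invariant band. From now on $\varepsilon$ is small enough for this to hold.

\section{Chaotic transport and flights}

As in Ref.~\cite{BP}, a flight is the motion between successive sign changes of $\dot x$. We count only finite flights, which have both a beginning and an end. Particles that drift westward forever, for instance in ballistic islands, are not counted. A westward flight that crosses the meridian $x=\pi\pmod{2\pi}$ exactly $n$ times has a length within $2\pi$ of $2\pi n$.

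Equip the westward crossings of this meridian during one modulation period with the flux measure $|\dot x|\,dy\,dt$. The passage from one crossing to the next preserves this measure. Let $F(N)$ be the flux of \emph{last} crossings of finite westward flights having at least $N$ crossings. For particles spread uniformly over the band, $F(N)$ is proportional to the rate at which such flights are completed. So $F(N)/F(1)$ is the tail of the distribution of flight lengths. Put
\[
\nu_-=1+\liminf_{N\to\infty}\frac{-\ln F(N)}{\ln N},\qquad
\nu_+=1+\limsup_{N\to\infty}\frac{-\ln F(N)}{\ln N}.
\]
If $P(x_f)\sim|x_f|^{-\nu}$, then $\nu_-=\nu_+=\nu$.

The $N$th crossings, counted from the end of a finite flight, form a set of flux $F(N)$. These sets are disjoint and lie in the band. This is Kac's argument \cite{Meiss}, and since $F$ is nonincreasing it gives
\begin{equation}
\sum_{N\ge1}F(N)<\infty,\qquad F(N)=o(1/N),\qquad \nu_-\ge2 .
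\label{kac}
\end{equation}
Our result bounds the tail from the other side.

\begin{theorem}\label{main}
Assume (\ref{par}).

(a) Let $g=\cos$. For every sufficiently small $\omega>0$ there are strengths $\varepsilon_j\asymp e^{-2\pi\lambda j/\omega}$, defined for all large integers $j$, at which
\[
F(N)\ge c_jN^{-2}\quad\text{for all }N\ge1,\qquad c_j>0 .
\]
The flight length then has finite mean and infinite variance, and $2\le\nu_-\le\nu_+\le3$.

(b) Let $k\ge5$ be odd. For every $\omega>0$ outside a countable set there are strengths $\varepsilon_j\asymp e^{-2\pi\lambda j/\omega}$ and trigonometric polynomials $g_j$, with bounded degrees and coefficients, at which
\[
F(N)\ge c_jN^{-k/(k-2)}\quad\text{for all }N\ge1,\qquad
2\le\nu_-\le\nu_+\le2+\frac2{k-2}.
\]
For every sufficiently small $\omega$ the same holds with $\|g_j-\cos\|_{C^1}\le C_k\omega$.

(c) In either case, with $k=4$ in case (a), average uniformly over the particles that are in a finite westward flight at $t=0$. For every $\mu>0$ and every drift velocity $u\ne-\omega/j$ there is $c>0$ such that, for large $t$,
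\[
\bigl\langle|x(t)-x(0)-ut|^\mu\bigr\rangle\ge c\,t^{\,\mu-2/(k-2)} .
\]
\end{theorem}

We begin the proof by deriving the separatrix map in the form that we need, following the method of Refs.~\cite{PT,TZ}. Put $a=\omega/\lambda$.

\begin{lemma}\label{sep}
Fix $\omega$, a phase $\varphi_0$ and a scale $h_0>0$. Let $g$ range over a bounded set in a finite-dimensional space of trigonometric polynomials, and let $\sigma$ range over a bounded interval. There are strengths $\varepsilon=\mathrm{const}\cdot e^{-2\pi j/a-\sigma}$ and a section across $\gamma$ on which the return map $f$ has the form
\begin{equation}
h'=h+m(\xi)+o(1),\qquad \xi'=\xi+\sigma-\ln h'+o(1)
\label{map}
\end{equation}
as $j\to\infty$, where
\begin{equation}
m(\xi)=\frac1{h_0}\int_{-\infty}^{\infty}w(t)\,\frac{d}{dt}g(\omega t+\varphi_0+a\xi)\,dt .
\label{kick}
\end{equation}
The remainders tend to zero with all derivatives in $(\xi,h)$, uniformly in $g$, $\sigma$ and on compact sets. For the second equation these sets must lie in $h+m(\xi)>0$. The map depends continuously on $g,\sigma$ and preserves $d\xi\,dh$, which is proportional to the flux.

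On compact sets and for large $j$, the following holds.
\begin{enumerate}
\item If $h+m(\xi)>0$, the particle crosses $x=\pi$ once and returns to the section in the next frame, with $\dot x<0$ throughout.
\item If $h+m(\xi)<0$, it crosses $x=\pi$ once with $\dot x<0$ and turns eastward before any further crossing.
\end{enumerate}
A fixed point of (\ref{map}) is a ballistic orbit with mean velocity $-\omega/j$.
\end{lemma}

\begin{proof}
We use Moser's normal form \cite{Moser,TZ}. Near the perturbed saddle orbit there are analytic, time-periodic canonical coordinates $(p,q)$ in which
\[
\dot q=K'(pq)\,q,\qquad \dot p=-K'(pq)\,p,\qquad K(0)=0,\qquad K'(0)=\lambda+O(\varepsilon).
\]
They depend analytically on the parameters and are independent of time at $\varepsilon=0$. Let $\gamma$ arrive along $p>0$ and depart along $q>0$. On the sections $q=\delta$ and $p=\delta$, with $\delta$ small, use $E=K(pq)$ and the time as coordinates. The flux is then $dE\,dt$, and $E=\psi-\psi_s$ at $\varepsilon=0$. Let $\varphi=\omega t+\mathrm{const}$ on $q=\delta$, where the constant is the phase accumulated along $\gamma$ from this section to $x=\pi$.

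The passage along $\gamma$ from $q=\delta$ to $p=\delta$ is analytic in all variables. It takes a constant time up to $O(|E|+\varepsilon)$, and it preserves $E$ when $\varepsilon=0$. To first order $d\psi(x,y;A_0)/dt=-\varepsilon g\dot w$ along $\gamma$. Melnikov's formula and integration by parts give
\[
E'=E+\varepsilon\int w(t)\,\frac d{dt}g(\omega t+\varphi)\,dt+O(\varepsilon|E|+\varepsilon^2).
\]
If $E'>0$, the passage from $p=\delta$ to $q=\delta$ takes the time $\ln(\delta^2/I)/K'(I)$, where $K(I)=E'$. For $E'$ of order $\varepsilon$ this yields
\[
\varphi'=\varphi+\kappa_0-a\ln E'+O(\varepsilon\ln\varepsilon),
\]
with $\kappa_0$ determined by the unperturbed flow. Substitute $E=\varepsilon h_0h$ and $\varphi=\varphi_0+a\xi$, and define $\varepsilon$ by $\kappa_0-a\ln(\varepsilon h_0)=2\pi j+a\sigma$. Dropping the phase shift $2\pi j$ gives (\ref{map}). Each remainder is a sum of analytic functions of $(\xi,h)$, bounded on complex neighborhoods of the compact sets, multiplied by $\varepsilon$ or $\varepsilon\ln\varepsilon$. Hence its derivatives tend to zero as well. A fixed point advances one frame westward in $j$ modulation periods.

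Between the sections along $\gamma$ we have $\dot x<0$ by continuity. Near the saddle,
\[
\dot x=-\lambda(c_1p+c_2q)+O(p^2+q^2+\varepsilon),\qquad c_1,c_2>0 .
\]
In the first case $p,q>0$ and $p+q\ge c\sqrt\varepsilon$, so $\dot x<0$. In the second case the particle leaves the saddle through $q=-\delta$ with $p=O(\varepsilon)$, and there $\dot x>0$.
\end{proof}

\section{Resonant traps in the stochastic layer}

Let $k\ge4$. We call a fixed point of a smooth area-preserving map $f$ a \emph{trap of order $k$} if, in coordinates $z$ centered at it,
\[
G(z):=f^k(z)=z+X_H(z)+O(|z|^k).
\]
Here $X_H$ is the Hamiltonian vector field of a homogeneous polynomial $H$ of degree $k$. We require that $H$ have a simple zero along a ray on which $X_H$ points outward.

Invariant curves at such points go back to McGehee \cite{McG}, and related area estimates appear in Refs.~\cite{ACC,BT}. We give a proof because we need both continuity in $f$ and the width of the trapping strip.

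\begin{lemma}\label{loc}
A trap of order $k$ has an outgoing separatrix: a $G$-invariant curve tangent to the ray, whose points tend to the trap under $G^{-1}$. Among maps with such traps, the curve depends continuously on $f$ in the $C^k$ topology. If $z_0\ne0$ lies on the curve close enough to the trap, then every point near $z_0$ within distance $cN^{-k/(k-2)}$ of the curve has its first $N$ preimages under $G$ in a prescribed neighborhood of the trap.
\end{lemma}

\begin{proof}
Choose linear coordinates $(r,s)$ in which the ray is $s=0$, $r>0$, and $X_H=(r^{k-1},0)$ on it. Write $G=(G_1,G_2)$ and $R=r^{k-1}+|s|r^{k-3}$. Since $X_H$ is divergence-free, in the sector $|s|\le r$ we have
\begin{align*}
G_1&=r+r^{k-1}+O(rR),& G_2(r,0)&=O(r^k),\\
\partial_rG_1&=1+(k-1)r^{k-2}+O(R),& \partial_sG_1&=O(r^{k-2}),\\
\partial_sG_2&=1-(k-1)r^{k-2}+O(R),& \partial_rG_2&=O(R).
\end{align*}

Let $\mathcal L$ be the compact convex set of Lipschitz functions $\chi$ on $[0,\delta]$ with $|\chi|\le K_1r^2$ and $|\chi'|\le K_2r$. Along the graph of such a function, for small $\delta$, we have $dG_1/dr\ge1$ and
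\begin{align*}
|G_2|&\le K_1r^2-\bigl((k-1)K_1-C_0\bigr)r^k+O(r^{k+1}),\\
|dG_2/dr|&\le K_2r-\bigl((k-1)K_2-C_0(1+K_1)\bigr)r^{k-1}+O(r^k),
\end{align*}
where $C_0$ does not depend on $K_1,K_2$. Choose $K_1$ large, then $K_2$ large, then $\delta$ small. Taking the image of a graph and restricting it to $r\le\delta$ then maps $\mathcal L$ continuously into itself. Schauder's theorem gives an invariant graph $s=\chi(r)$.

Put $d=s-\chi(r)$ and let primes denote images under $G$. The estimates above give
\begin{equation}
\begin{aligned}
r'&=r+r^{k-1}\bigl[1+O(r+|d|/r)\bigr],\\
d'&=d\,\bigl[1-(k-1)r^{k-2}+O(r^{k-1}+|d|r^{k-3})\bigr].
\end{aligned}
\label{rd}
\end{equation}
On any other invariant graph in $\mathcal L$ we have $|d|\le2K_1r^2$. Along a backward orbit on it, $|d|$ cannot decrease but tends to zero. So $\chi$ is unique. The constants are uniform for $C^k$-close maps with traps of order $k$, and compactness of $\mathcal L$ together with uniqueness gives continuity in $f$.

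By (\ref{rd}), the quantity $e=d\,r^{k-1}$ satisfies
\begin{equation}
e'=e\,\bigl[1+O(r^{k-1}+|e|r^{-2})\bigr].
\label{ee}
\end{equation}
Consider a backward orbit $(r_n,d_n)$ with $r_0<\delta/2$. Put $\rho=(r_0^{2-k}+2kN)^{-1/(k-2)}$ and suppose that $|e_0|\le\kappa\rho^k$, with $\kappa$ small. We claim that $r_n\ge\rho$ and $|e_n|\le2|e_0|$ for $n\le N$.

If this holds up to some index, then $|d_n|/r_n\le2\kappa$ up to that index, and (\ref{rd}) applies at the next one too. At each step $r^{2-k}$ grows by at most $2k$, which gives the bound on $r$. Also
\[
\sum r_n^{k-1}\le2\delta,\qquad
\sum|e_n|r_n^{-2}\le4|e_0|N\rho^{-2}\le4|e_0|\rho^{-k}\le4\kappa .
\]
For small $\kappa$ and $\delta$, multiplying the factors in (\ref{ee}) gives the bound on $e$ and closes the induction. Finally, $\rho^k\asymp N^{-k/(k-2)}$.
\end{proof}

A trap of a map of the form (\ref{map}) is called \emph{open} if some point of its outgoing separatrix, after finitely many iterations with $h>0$, arrives at a point where $h'<0$.

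\begin{proposition}\label{tail}
Suppose that the return map of the flow has an open trap of order $k$, and that the orbit just described lies in a compact set where Lemma~\ref{sep} applies. Then $F(N)\ge cN^{-k/(k-2)}$, and the estimate of Theorem~\ref{main}(c) holds.
\end{proposition}

\begin{proof}
Take a point $z_0$ on that orbit close to the trap. All points in a small neighborhood of $z_0$ turn eastward after the same number of iterations. By Lemma~\ref{loc}, this neighborhood contains a strip $Z_N$ of area at least $cN^{-k/(k-2)}$ whose points have spent the preceding $kN$ iterations near the trap. By Lemma~\ref{sep}, these points are on westward flights that have an end and at least $kN$ crossings.

Flights with an end but no beginning carry zero flux. Indeed, their successive earlier crossings form infinitely many disjoint sets of equal flux inside the band. Carrying $Z_N$ to the last crossing preserves flux, so $F(N)\ge F(kN)\ge cN^{-k/(k-2)}$.

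The sets $f^{-i}Z_N$ with $kN/2\le i<kN$ are disjoint, since they have different numbers of crossings left. Their total flux is at least $cN^{-2/(k-2)}$. This flux is the area, at $t=0$, of the particles that pass through these sets during the first modulation period. Such particles are in a finite flight at $t=0$. They follow the ballistic orbit for at least $kN/2$ more frames, and meanwhile $x(t)-x(0)=-\omega t/j+O(1)$. Taking $N$ proportional to $t$ proves the estimate.
\end{proof}

It remains to find open traps. Let $k=4$ or let $k\ge5$ be odd, and put $l=\lfloor(k-3)/2\rfloor$. Suppose that a fixed point has multipliers $e^{\pm i\alpha}$ with $\alpha$ close to $2\pi/k$. There are no resonances of order below $k$, so the Birkhoff normal form \cite{AKN} is
\[
\zeta\mapsto\zeta\exp i\bigl(\alpha+\tau_1|\zeta|^2+\dots+\tau_l|\zeta|^{2l}\bigr)+O(|\zeta|^{k-1}).
\]
The vector $\mathcal D(f)=(\alpha-2\pi/k,\tau_1,\dots,\tau_l)$ is continuous in the $C^k$ topology. If it vanishes, then $f^k=\mathrm{id}+O(|z|^{k-1})$. By preservation of area, the terms of degree $k-1$ then form a Hamiltonian field.

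\begin{lemma}\label{pers}
Let $f_\beta$, with $\beta$ in a small ball in $\mathbb R^{l+1}$, be a smooth family of maps (\ref{map}) without remainders. Suppose that $f_0$ has an open trap of order $k$ with $\mathcal D(f_0)=0$, and that $\beta\mapsto\mathcal D(f_\beta)$ is a local diffeomorphism at $0$. Then every continuous family of area-preserving maps sufficiently $C^k$-close to $f_\beta$ contains a map with an open trap of order $k$. Closeness is required only on a compact neighborhood of the trap and of one escaping orbit, and at the last point of this orbit only for $h'$.
\end{lemma}

\begin{proof}
Consider a sequence of families converging to $f_\beta$. The fixed point persists, and $\mathcal D$ converges uniformly in $\beta$. By Brouwer degree, the approximating families have zeros of $\mathcal D$ at parameters tending to $0$. The corresponding polynomials $H$ converge, so the simple outgoing ray persists. The separatrices converge by Lemma~\ref{loc}. Openness consists of finitely many strict inequalities along one orbit segment, so it persists as well.
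\end{proof}

\section{Harmonic modulation}

Let $g=\cos$. For all small $\omega>0$ we have $\hat w(\omega)\ne0$. Choose
\begin{equation}
h_0=a\omega|\hat w(\omega)|/2,\qquad \varphi_0\in\{0,\pi\}\ \text{ with }\ \hat w(\omega)\cos\varphi_0<0 .
\label{scale}
\end{equation}
Then (\ref{kick}) gives $m(\xi)=2a^{-1}\sin a\xi$, which tends to $2\xi$ as $\omega\to0$. For small $\omega$ and large $j$, the return map is therefore close to
\begin{equation}
h'=h+2\xi,\qquad \xi'=\xi+\sigma-\ln h' .
\label{log}
\end{equation}
The fixed point $(0,e^\sigma)$ has trace $2-2e^{-\sigma}$, so $\alpha$ crosses $\pi/2$ transversally at $\sigma=0$. By Lemma~\ref{pers} with $\beta=\sigma$, Proposition~\ref{tail} and (\ref{kac}), Theorem~\ref{main}(a) and the corresponding case of (c) follow from the next statement.

\begin{proposition}
At $\sigma=0$, the fixed point of (\ref{log}) is an open trap of order $4$.
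\end{proposition}

\begin{proof}
In terms of $\eta_n=h_n-1$, the map is
\[
\eta_{n+1}+\eta_{n-1}=P(\eta_n),\qquad P(\eta)=2\eta-2\ln(1+\eta)\ge0,
\]
and escape means $\eta_n<-1$. Denote $\eta_0,\dots,\eta_5$ by $-X,-Y,U,V,-X',-Y'$. The fourth iterate $G\colon(X,Y)\mapsto(X',Y')$ is given by
\begin{equation}
\begin{aligned}
U&=X+P(-Y),& V&=Y+P(U),\\
X'&=U-P(V),& Y'&=V-P(-X').
\end{aligned}
\label{four}
\end{equation}
Since $P(\eta)=\eta^2-\frac23\eta^3+O(\eta^4)$, up to terms of fourth order
\[
X'-X=\tfrac43Y^3-2X^2Y,\qquad Y'-Y=2XY^2-\tfrac43X^3 .
\]
This is the field of $H=\frac13(X^4+Y^4)-X^2Y^2$. The ray $X=\frac{\sqrt5-1}2Y>0$ is a simple outgoing zero of $H$. So the fixed point is a trap, and its separatrix starts inside the triangle
\[
\Delta=\{0<X<Y<2/3\}.
\]

To follow the separatrix, introduce
\[
Q(\eta)=\eta-P(\eta),\qquad B(X)=X+P(-X)=-X-2\ln(1-X).
\]
The function $Q$ is concave, with maximum $Q(1)<0.39$. The function $B$ increases from $0$ to $\infty$ on $[0,1)$. Comparing power series gives $B(X)<X/(1-X)$ for $0<X<1$. Hence $\ln(1+B(X))<-\ln(1-X)$, which can be written in two ways:
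\begin{equation}
Q(B(X))<X,\qquad P(B(X))>P(-X).
\label{key}
\end{equation}
Let $(X,Y)$ be in the closed triangle, with $Y>0$. We make four observations.

\emph{(i) $X'<1$, and $X'\ge0$ implies $X'<Y'$.}
We have $0<U\le B(Y)$, so $Q(U)<B^{-1}(U)\le Y$ by (\ref{key}). Thus $V=Y+U-Q(U)>U$, and
\[
X'<V-P(V)=Q(V)<B^{-1}(V)<1 .
\]
If $X'\ge0$, this says that $B(X')<V$, that is, $X'<Y'$. In particular $\eta_0,\dots,\eta_4>-1$, and $G$ is continuous on the closed triangle.

\emph{(ii) $X'\ge0$ implies $Y'>Y$.}
From $V>B(X')$ and (\ref{key}) we get $P(V)>P(-X')$. So $U=X'+P(V)>B(X')$, and (\ref{key}) now gives $P(U)>P(-X')$. Hence $Y'=Y+P(U)-P(-X')>Y$.

\emph{(iii) It is impossible that $X'=0$ and $Y'\le2/3$.}
Otherwise $0<V=Y'\le2/3$. The inequality $\ln(1+V)\ge2V/(2+V)$ gives
\[
U=P(V)\le\frac{V^2}{1+V/2}\le\frac V2 .
\]
Since $P(U)\le U^2$, we get $Y\ge V(1-V/4)\ge5V/6$. Therefore
\[
P(-Y)>Y^2\bigl(1+\tfrac23Y\bigr)\ge V^2\bigl(1-\tfrac V4\bigr)^2\bigl(1+\tfrac59V\bigr)>\frac{V^2}{1+V/2}\ge U .
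\]
Here we used $(1-V/4)^2(1+V/2)\ge1-V/8$ and $(1-V/8)(1+5V/9)>1$. It follows that $X=U-P(-Y)<0$, a contradiction.

\emph{(iv) $Y=2/3$ implies $Y'>1$.}
We have $P(-2/3)=2\ln3-4/3$, so $0.86<U<1.54$. By concavity, $0.3<Q(U)<0.39$. Then $V=2/3+U-Q(U)$ lies between $1.13$ and $2$, and $0.19<Q(V)<0.39$. From (\ref{four}),
\[
X'=Q(U)+Q(V)-2/3,
\]
so $|X'|<0.2$ and $P(-X')<0.05$. Hence $Y'>1.08$.

Now extend the separatrix by applying $G$. It cannot stay in $\Delta$ forever. Otherwise $Y$ would increase along an orbit by (ii), and an accumulation point of this orbit would have $Y'=Y>0$ and $X'\ge0$, contrary to (ii). Consider the first point of the curve on the boundary of $\Delta$. Its preimage is in $\Delta$, so by (i) and (iii) it lies on the side $Y=2/3$. By (iv), its orbit escapes at the next application of $G$.
\end{proof}

\section{Anharmonic modulation}

Fix an odd $k\ge5$ and put $\sigma=0$. We first construct a suitable kick $m$ and then realize it by a waveform.

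\begin{lemma}\label{design}
For every $\varrho>0$ there is a smooth function $m_0$ on $J=[-\varrho,\varrho]$ such that the maps
\[
h'=h+m_0(\xi)+\sum_{i=0}^l\beta_i\xi^{2i+1},\qquad \xi'=\xi-\ln h'
\]
satisfy the hypotheses of Lemma~\ref{pers}, with the escaping orbit lying over the interior of $J$.
\end{lemma}

\begin{proof}
Start with $m(\xi)=\sum_{i=1}^{k-1}b_i\xi^i$. The point $(\xi,h)=(0,1)$ is fixed, with $2\cos\alpha=2-b_1$. Choose $b_1$ so that $\alpha=2\pi/k$.

Changing $b_i$, $i\ge2$, composes the map with the flow of a Hamiltonian proportional to $\xi^{i+1}$. This leaves the normal form unchanged below degree $i$. In degree $i$ it adds the field of the resonant part of $(c\zeta+\bar c\bar\zeta)^{i+1}$, where $c\zeta+\bar c\bar\zeta$ is the linear part of $\xi$ and $c\ne0$. For $i=2n+1\le k-2$ this resonant part is a nonzero multiple of $|\zeta|^{2n+2}$. Hence
\[
\tau_n=c_nb_{2n+1}+(\text{a function of }b_1,\dots,b_{2n}),\qquad c_n\ne0 .
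\]
We can therefore solve $\tau_1=\dots=\tau_l=0$ successively. The Jacobian of $\mathcal D$ with respect to $b_1,b_3,\dots,b_{k-2}$ is triangular and invertible.

Since $k$ is odd, the only resonant monomial of degree $k-1$ in the map is $\bar\zeta^{k-1}$. Its coefficient is a nonconstant affine function of $b_{k-1}$, and we choose it to be nonzero. Then $f^k(\zeta)=\zeta+b\bar\zeta^{k-1}+O(|\zeta|^k)$ with $b\ne0$. So $H$ is the real part of a nonzero multiple of $\zeta^k$, and the point is a trap of order $k$.

To open the trap, take a backward orbit $(\xi_n,h_n)$, $n\le0$, of a point on its separatrix, so close to the trap that $|\xi_n|<\varrho$ and $h_n>0$. The $\xi_n$ tend to zero as $n\to-\infty$. They are not all zero, because two consecutive zeros occur only at the fixed point. Let $n_0$ be the earliest index at which $|\xi_n|$ is largest, and choose $\varrho'$ with
\[
\sup_{n<n_0}|\xi_n|<\varrho'<|\xi_{n_0}| .
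\]
Modify $m$ smoothly outside $[-\varrho',\varrho']$ to a function $m_0$ with $m_0(\xi_{n_0})<-h_{n_0}$. This affects neither the germ at the trap nor the orbit before time $n_0$. At time $n_0$ the orbit escapes.
\end{proof}

By Lemmas~\ref{sep} and \ref{pers} and Proposition~\ref{tail}, it now suffices to approximate the family $m_0+\sum\beta_i\xi^{2i+1}$ in $C^k(J)$ by the kicks (\ref{kick}) of an affine family of waveforms.

Suppose first that $\hat w(n\omega)\ne0$ for all $n\ge1$. This excludes only countably many $\omega$. Take $h_0=1$ and $\varphi_0=0$. Formula (\ref{kick}) sends $e^{in\varphi}$ to $in\omega\hat w(n\omega)e^{ina\xi}$, so every trigonometric polynomial in $a\xi$ with zero mean is a kick. If $\varrho<\pi/a$, every smooth function on $J$ extends to a smooth $2\pi/a$-periodic function with zero mean. These polynomials are therefore dense in $C^k(J)$. Approximating $m_0$ and each $\xi^{2i+1}$ proves the first assertion of Theorem~\ref{main}(b).

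For the second assertion, fix $J$ and consider the functions
\[
R\Gamma(\xi)=\int w(t)\,\Gamma'(t+\xi/\lambda)\,dt,\qquad \Gamma\in C_c^\infty(\mathbb R).
\]
They are dense in $C^k(J)$. Indeed, let a distribution $T$ supported in $J$ annihilate them all. Then $t\mapsto\langle T,w(t-\xi/\lambda)\rangle$ is constant and decays at infinity, so it vanishes. The Fourier transform of $T$ is entire and $\hat w\not\equiv0$, so $T=0$.

Approximate $m_0-2\xi$ and each $\xi^{2i+1}$ in this way. We obtain an affine family of pulses $\Gamma$ that does not depend on $\omega$. With $h_0$ and $\varphi_0$ from (\ref{scale}), put
\[
g(\varphi)=\cos\varphi+h_0\,\Gamma_\omega\Bigl(\frac{\varphi-\varphi_0}{\omega}\Bigr),\qquad
\Gamma_\omega(t)=\sum_{n\in\mathbb Z}\Gamma\Bigl(t+\frac{2\pi n}\omega\Bigr).
\]
The kick of this waveform is $2a^{-1}\sin a\xi+R\Gamma_\omega$. Because $w$ decays exponentially, the kick tends to $2\xi+R\Gamma$ in $C^k(J)$ as $\omega\to0$. Since $h_0=O(\omega^2)$, we have $\|g-\cos\|_{C^1}=O(\omega)$. For each fixed $\omega$, replacing $g$ by a sufficiently long partial sum of its Fourier series preserves both estimates. This completes the proof of Theorem~\ref{main}.

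\section{Conclusion}

We have proved that the harmonically modulated meandering jet has flights of infinite variance at arbitrarily small modulation strengths. This holds throughout the regime with two centers and two saddles. Small deformations of the waveform confine the tail exponent to $2\le\nu_-\le\nu_+\le2+2/(k-2)$ for any odd $k\ge5$. An exponent below $2$, such as the central value fitted in Ref.~\cite{BP}, cannot be asymptotic in a bounded layer, but the model does have exponents arbitrarily close to $2$. The mechanism requires no hierarchy of sticky islands: one open resonant trap is enough.

The result concerns sequences of small strengths. It does not determine the tail at the values $\varepsilon=0.0785$, $\omega=0.2536$ used in the simulations. In the harmonic case other traps may make the tail heavier than $N^{-2}$. The statistics are those of an ensemble distributed by area, and no ergodicity of the layer is assumed or proved. Whether an algebraic lower bound holds for every small $\varepsilon$ remains open.

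\end{document}
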